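# Entire hypersurfaces of constant Gauss curvature with a prescribed asymptotic cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayard and Schnürer constructed entire spacelike hypersurfaces of constant Gauss curvature in $\mathbb R^{n,1}$ asymptotic to the cone determined by a closed set $F\subset S^{n-1}$, when $F$ is the closure of an open set with $C^{1,1}$ boundary. In $\mathbb R^{3,1}$ we give an explicit necessary and sufficient condition for existence, valid for every closed set $F$. For every $n\ge3$ we give a necessary and sufficient condition for piecewise $C^{1,1}$ sets of any dimension. We also show that a $C^1$ boundary suffices, that a Lipschitz boundary does not, and that a solution exists for a generic closed set.

## 1. Introduction

Let $\mathbb B\subset\mathbb R^n$ be the open unit ball and $S=\partial\mathbb B$. An *entire solution* is a function $u\in C^\infty(\mathbb R^n)$ with
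$$D^2u>0,\qquad |Du|<1,\qquad \det D^2u=(1-|Du|^2)^{\frac{n+2}2}.$$
Its graph is a strictly convex spacelike hypersurface of Gauss curvature one. Other positive constants are obtained by scaling.

For a nonempty closed set $F\subset S$, put
$$V_F(x)=\max_{p\in F}x\cdot p,\qquad \Omega_F=\operatorname{int}\operatorname{conv}F.$$
Call $F$ *spanning* if $\Omega_F\ne\emptyset$. Call $F$ *admissible* if some entire solution satisfies $u(x)-V_F(x)\to0$ as $|x|\to\infty$. In that case $F$ is spanning, $u$ is unique, and its Gauss image is $Du(\mathbb R^n)=\Omega_F$ (Proposition 2).

### Previous results

Guan, Jian and Schoen [GJS] constructed, for every spanning $F$, a Lipschitz weak solution with tangent cone $V_F$ at infinity. It is only known to be weakly spacelike. Bayard and Schnürer [BS, Theorem 1.2] proved that $F$ is admissible if it is the closure of a nonempty open set with $C^{1,1}$ boundary.

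For $n=2$, Bonsante, Seppi and Smillie [BSS] classified all entire solutions. In particular, every closed set with at least three points occurs.

For $n\ge3$, the best condition on $F$ that I know of is still that of [BS]. Wang and Xiao [WX1, WX2] treat other curvature functions and certain nonzero boundary data under the same hypothesis on $F$. Singular examples with nonzero boundary data appear in [BF]. Nie and Seppi [NS] and Nie [N] study the related failure of gradient blow-up for Monge–Ampère equations, in particular on simplices and at flat boundary pieces. For constant mean or scalar curvature, every spanning $F$ occurs as a set of lightlike directions [CT, BaSe].

### New results

From now on $n\ge3$. For $p\in F$ let
$$N_p=\{\ell\text{ affine on }\mathbb R^n:\ \ell(p)=0,\ \ell\ge0\text{ on }F\}.$$
This is the normal cone of $\operatorname{conv}F$ at $p$. The point $p$ is a *vertex* if $\dim N_p=n$.

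For $n=3$, call $p$ a *weak vertex* if some $\ell\in N_p$ satisfies
$$|(a-p)\times(b-p)|^4\le \ell(a)^3\,\ell(b)^3\,\big(|a-p|^2+|b-p|^2\big)\qquad\text{for all }a,b\in F.\tag{1}$$

**Theorem A.** *A nonempty closed set $F\subset S^2$ is admissible if and only if it is spanning and has no weak vertex.*

"Weak vertex" cannot be replaced by "vertex" (Example 11).

Call $F$ *piecewise $C^{1,1}$* if it is a finite union of images of closed simplices under $C^{1,1}$ embeddings into $S$. The simplices may have different dimensions, and their images may overlap. This includes all compact $C^{1,1}$ submanifolds, with or without boundary or corners.

**Theorem B.** *Let $n\ge3$, and let $F\subset S^{n-1}$ be closed and spanning.*

1. *If $F$ is admissible, then $\dim N_p\le \frac n2+1$ for all $p\in F$.*
2. *If $F$ is piecewise $C^{1,1}$, this condition is also sufficient.*
3. *Suppose every point of $F$ lies on a submanifold without boundary, contained in $F$, which is either $C^1$ of dimension $n-2$ or $C^{1,1}$ of dimension at least $\frac n2-1$. Then $F$ is admissible.*
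4. *The admissible sets form a dense $G_\delta$ among the nonempty closed subsets of $S^{n-1}$, in the Hausdorff metric. In particular, there are admissible Cantor sets of Hausdorff dimension zero.*

By (3), the theorem of [BS] holds with $C^1$ in place of $C^{1,1}$. By (1), it fails for Lipschitz boundaries, for instance for a spherical simplex.

The last result assumes nothing about the asymptotics of $u$.

**Theorem C.** *Let $n\ge3$, and suppose $Du(\mathbb R^n)=\Omega_F$ for some entire solution $u$. Then the points with $\dim N_p\le\frac n2+1$ are dense in $F$. In particular $F$ has no isolated point.*

*If $F$ is a compact spanning $d$-dimensional $C^{1,1}$ submanifold without boundary, then $\Omega_F$ is the Gauss image of an entire solution if and only if $d\ge\frac n2-1$.*

I do not obtain an explicit criterion for arbitrary closed sets when $n\ge4$, and I do not treat the flow studied in [BS]. The special case of finite $F$ is close to [NS] and [N], and I claim no novelty for it.

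**Sources of the methods.** The use of the Legendre transform follows [L, GJS, BSS]. Lemma 3 is standard. Its use in Lemma 6 follows Mooney's proof [M] of Caffarelli's dimension bound [C], combined with a blow-up to the directional derivative as in [N]. The individual barriers in Section 5 are of Pogorelov type. The comparison argument for Theorem C adapts an idea of [BSS]. The main new step is the summation of infinitely many barriers in Proposition 10.

**Notation.** Put
$$\rho(y)=1-|y|^2,\qquad f=\rho^{-\frac{n+2}2},\qquad \ell_p(y)=1-p\cdot y .$$
Then $\ell_p\in N_p$ and $\rho\le2\ell_p$. On $S$ we have $\ell_p(y)=\frac12|y-p|^2$. It follows that isolated points of $F$ are vertices. Constants implicit in $\lesssim$ depend only on fixed data such as $n,F,p,\ell$.

## 2. The dual problem

We use the following classical facts about Alexandrov solutions on a bounded convex domain $D$ [CY, F]:

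- the comparison principle, and stability under locally uniform convergence;
- Alexandrov's estimate $|v(y)|^n\le C_n(\operatorname{diam}D)^{n-1}\operatorname{dist}(y,\partial D)\int_D\det D^2v$, for convex $v$ vanishing on $\partial D$;
- if $g$ is smooth and positive near $\overline D$, then $\det D^2v=g$, $v|_{\partial D}=0$ has a unique convex solution in $C(\overline D)$, and this solution is smooth in $D$.

**Lemma 1.** *For every nonempty convex open $\Omega\subset\mathbb B$ there is a unique convex $w_\Omega\in C(\overline\Omega)\cap C^\infty(\Omega)$ with $\det D^2w_\Omega=f$ and $w_\Omega|_{\partial\Omega}=0$. Extend it by zero to $\mathbb R^n$. There is a nondecreasing function $\omega$, depending only on $n$, with $\omega(0+)=0$ and*
$$|w_\Omega(y)|\le\omega(\operatorname{dist}(y,\partial\Omega)),\qquad |w_\Omega-w_{\Omega'}|\le\omega\big(d_H(\overline\Omega,\overline{\Omega'})\big).\tag{2}$$

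*Proof.* First take domains with closure in $\mathbb B$, where existence is classical. Since
$$\det D^2(-\rho^{1/4})=2^{-n}\rho^{-3n/4-1}\big(\rho+\tfrac32|y|^2\big),$$
the convex function $-2\delta^{1/4}\rho^{1/4}$ has Hessian determinant at least $f$ where $\rho\le\delta$. Add to it the solution of $\det D^2v=\delta^{-(n+2)/2}$ with $v|_{\partial\Omega}=0$. The sum is a subsolution on all of $\Omega$. This gives the first estimate, with
$$\omega(d)=\inf_{0<\delta<1}\big(2\delta^{1/4}+C_n\delta^{-\frac{n+2}{2n}}d^{1/n}\big).$$

Let $\varepsilon=d_H(\overline\Omega,\overline{\Omega'})$. If $y\in\Omega\setminus\Omega'$, a hyperplane separating $y$ from $\Omega'$ shows that $\operatorname{dist}(y,\partial\Omega)\le\varepsilon$. So the second estimate holds outside $\Omega\cap\Omega'$. It holds inside by comparison.

Exhaust a general $\Omega$ by relatively compact convex domains. By (2), the solutions converge uniformly. The limit $w$ is a negative Alexandrov solution in $\Omega$ with zero boundary values. It is smooth on each convex set $\{w<-\varepsilon\}$ by the third fact above. The first estimate passes to the limit, and the second follows from it as before. Uniqueness follows from comparison. ∎

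For spanning $F$ write $\Omega=\Omega_F$, $w=w_\Omega$, and
$$u_F(x)=\max_{y\in\overline\Omega}\,(x\cdot y-w(y))\ \ge V_F(x).$$
Call $p\in F$ **obstructed** if $w\ge-\ell$ on $\overline\Omega$ for some $\ell\in N_p$. Replacing $\ell$ by $\ell+\ell_p$, we may then assume $\ell\ge\ell_p$ on $\overline\Omega$.

**Proposition 2.** *An admissible set is spanning. For spanning $F$ the following are equivalent:*

- (a) *$F$ is admissible;*
- (b) *no point of $F$ is obstructed;*
- (c) *$u_F>V_F$ on $\mathbb R^n$.*

*In that case $u_F$ is the only entire solution asymptotic to $V_F$, and $Du_F(\mathbb R^n)=\Omega$.*

*Proof.* A point $p$ is obstructed, with $\ell(y)=x\cdot(p-y)$, exactly when $u_F(x)=x\cdot p$. This proves (b)⇔(c).

Assume (c). Then the maximum defining $u_F(x)$ is never attained on $\partial\Omega$. So $Dw:\Omega\to\mathbb R^n$ is onto, and hence is a diffeomorphism. Its inverse is $Du_F$, so $u_F$ is an entire solution. For $y\in\overline\Omega$ we have $x\cdot y\le V_F(x)-|x|\operatorname{dist}(y,\partial\Omega)$. Therefore
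$$0\le u_F(x)-V_F(x)\le\sup_{0\le d\le1}(\omega(d)-|x|d)\to0\qquad(|x|\to\infty).$$

Conversely, let $u$ be an entire solution with $u-V_F\to0$. Its Legendre transform $u^*$ is finite exactly on $\operatorname{conv}F$. The open set $Du(\mathbb R^n)$ is the set where $u^*$ has a subgradient, so it equals $\Omega_F$. Thus $F$ is spanning, and $\det D^2u^*=f$ in $\Omega$.

For $p\in F$ we have $u(x)\ge u(x+sp)-s\ge x\cdot p-o(1)$ as $s\to\infty$. So $u\ge V_F$, and $u^*\le0$ on $\overline\Omega$. If $\nu$ is an outer normal at $y\in\partial\Omega$, then $u^*(y)\ge V_F(s\nu)-u(s\nu)\to0$. Being lower semicontinuous, $u^*$ is therefore continuous on $\overline\Omega$ with zero boundary values. Hence $u^*=w$ there and $u=u_F$. Since $u^*$ has no subgradient outside $\Omega$, (b) holds. ∎

In Sections 3–5, $F$ is spanning.

## 3. Necessary conditions for obstruction

**Lemma 3.** *Let $D\subset\overline\Omega$ be compact and convex. Suppose $\rho\le s$ and $|w-\lambda|\le t$ on $D$, where $\lambda$ is affine. Then $|D|^2\le C_nt^ns^{\frac{n+2}2}$.*

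*Proof.* Assume $|D|>0$. By John's lemma there is an affine map $T$ with $T(\mathbb B)\subset D$ and $|\det T|\ge c_n|D|$. The convex function $v=(w-\lambda)\circ T$ satisfies $|Dv|\le4t$ on $\frac12\mathbb B$. Hence $\int_{\frac12\mathbb B}\det D^2v\le C_nt^n$. On the other hand, $\det D^2v\ge(\det T)^2s^{-(n+2)/2}$. ∎

Suppose $p$ is obstructed, with $w\ge-\ell$ and $\ell\ge\ell_p$ on $\overline\Omega$. Then every $(n-1)$-simplex $\Sigma\subset\overline\Omega$ containing $p$ satisfies
$$\operatorname{vol}_{n-1}(\Sigma)^2\lesssim\big(\max_\Sigma\ell\big)^n\big(\max_\Sigma\ell_p\big)^{\frac{n-2}2}.\tag{3}$$
To see this, let $t=\max_\Sigma\ell$ and $s=\max_\Sigma\ell_p\le\min(t,2)$. Choose $x\in\overline\Omega$ whose distance from the hyperplane of $\Sigma$ is at least the inradius of $\Omega$. Let $D$ be the convex hull of $\Sigma$ and $p+\frac s2(x-p)$. Then $|D|\gtrsim s\operatorname{vol}_{n-1}(\Sigma)$. On $D$ we have $|w|\le\ell\lesssim t$ and $\rho\lesssim s$. Lemma 3 gives (3).

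**Lemma 4.** *If $n=3$, every obstructed point is a weak vertex.*

*Proof.* Take $\ell$ as above and let $\xi=\nabla\ell$. For $a,b\in F\setminus\{p\}$ put
$$\hat a=\frac{a-p}{\ell(a)},\quad \hat b=\frac{b-p}{\ell(b)},\quad \Delta=|\hat a\times\hat b|,\quad M=\frac{|a-p|^2+|b-p|^2}{\ell(a)\ell(b)}.$$
Apply (3) to the triangle $p,\ p+t\hat a,\ p+t\hat b$, where $t=\min(\ell(a),\ell(b))$. After squaring, this gives
$$\Delta^4\lesssim\frac1t\Big(\frac{|a-p|^2}{\ell(a)}+\frac{|b-p|^2}{\ell(b)}\Big)\le|\hat a|^2+|\hat b|^2+M .$$
Since $\xi\cdot\hat a=\xi\cdot\hat b=1$, we have
$$\hat a-\hat b=\xi\times(\hat a\times\hat b),\qquad M\ge2|\hat a||\hat b|\ge2|\xi|^{-2}.$$
Thus $|\hat a|^2+|\hat b|^2\le|\xi|^2\Delta^2+M$, and so $\Delta^4\lesssim\Delta^2+M$. It follows that $\Delta^4\lesssim1+M\lesssim M$. This is (1) for a large multiple of $\ell$. ∎

**Lemma 5.** *If $p$ lies on an $(n-2)$-dimensional $C^1$ submanifold contained in $F$, then $p$ is not obstructed.*

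*Proof.* Suppose it is. Take $\ell$ as above and let $\xi=\nabla\ell$. Let $e_1,\dots,e_{n-2}$ be a basis of the tangent space, and put $e_0=-\sum_{i\ge1}e_i$. For small $r>0$ choose $p+v_i\in F$ with $v_i=re_i+o(r)$, for $0\le i\le n-2$.

Since $\ell\ge0$ on $F$, we have $\xi\cdot e_i=0$. So $t=\max_i\xi\cdot v_i$ satisfies $0<t=o(r)$. Write
$$v_0=-\sum_{i\ge1}\mu_iv_i+\nu,\qquad \nu\perp v_1,\dots,v_{n-2}.$$
Then $\mu_i\to1$ as $r\to0$. All $\xi\cdot v_i$ are nonnegative, so $\xi\cdot\nu\ge t/2$ for small $r$.

The simplex with vertices $p,p+v_0,\dots,p+v_{n-2}$ therefore has $(n-1)$-volume $\gtrsim r^{n-2}t$. By (3), $r^{2n-4}t^2\lesssim t^nr^{n-2}$. Thus $(r/t)^{n-2}\lesssim1$, a contradiction. ∎

**Lemma 6.** *Let $L\subset p^\perp$ be a linear subspace of dimension $k\ge\frac n2-1$. Suppose $\operatorname{dist}(p+y,\overline\Omega)\le M|y|^2$ for all small $y\in L$. Then $p$ is not obstructed.*

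*Proof.* Suppose it is. Put $O=\Omega-p$ and $W(x)=w(p+x)$. As $t\downarrow0$, the quotient $W(tx)/t$ decreases to a finite convex function $g$ on $O$. The convergence is locally uniform, and $g(sx)=sg(x)$ for $0<s\le1$.

Choose a point $x_0\in O$ at which a paraboloid touches $g$ locally from above. Such a point is obtained by maximizing $g(x)-\Lambda|x-x_1|^2$ on a closed ball in $O$ centred at $x_1$, with $\Lambda$ large. A supporting affine function $\lambda$ of $g$ at $x_0$ then satisfies
$$0\le (g-\lambda)(x)\lesssim|x-x_0|^2\qquad\text{near }x_0 .$$
By homogeneity $\lambda$ is linear. Also $\lambda\le W\le0$ on $\overline O$. The hypothesis gives $\lambda(\pm y)\lesssim|y|^2$ for small $y\in L$, so $\lambda|_L=0$.

Let $Z_\eta$ be the closed $\eta$-neighbourhood of the segment $[\frac12x_0,x_0]$. For small $\eta$ we have $Z_{2\eta}\subset O$, and homogeneity gives $g-\lambda\lesssim\eta^2$ on $Z_{2\eta}$. Consider the convex set
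$$D=\{y+tx:\ y\in L,\ |y|\le\eta\sqrt t,\ x\in Z_\eta\}.$$
For such $y$ and $x$, choose $\gamma\in\overline O$ with $|\gamma-2y|\le4M\eta^2t$. Then
$$y+tx=\tfrac12\gamma+\tfrac12(2tx'),\qquad x'=x+\frac{2y-\gamma}{2t}\in Z_{2\eta}.$$
We have $(W-\lambda)(\gamma)\le\lambda(2y-\gamma)\lesssim\eta^2t$. Also $(W-\lambda)(2tx')\lesssim\eta^2t$ once $t$ is small, depending on $\eta$. By convexity, $D\subset\overline O$ and $0\le W-\lambda\lesssim\eta^2t$ on $D$.

Since $L\subset p^\perp$, we have $\rho\lesssim t$ on $p+D$. Since $x_0\notin p^\perp$, we have $|D|\gtrsim\eta^{n-1}t^{n-k/2}$. Lemma 3 gives
$$\eta^{2n-2}t^{2n-k}\lesssim\eta^{2n}t^{\frac{3n}2+1}.$$
Hence $1\le t^{\frac n2-1-k}\lesssim\eta^2$, with a constant independent of $\eta$ and $t$. This is false for small $\eta$. ∎

## 4. Barriers in a projective chart

Let $\ell\in N_p$ not be a multiple of $\ell_p$. After a rotation and a positive rescaling of $\ell$, we may assume $p=e_n$ and $\ell=y_{n-1}+\kappa(1-y_n)$. Put
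$$\beta=\ell_p=1-y_n,\qquad z=(y_1,\dots,y_{n-2}),\qquad \alpha=1+y_n+2\kappa\ell-\kappa^2\beta .$$
Then $\rho=\alpha\beta-|z|^2-\ell^2$, and $(\alpha,\beta,z,\ell)$ is a basis of the affine functions. On $\{\ell>0\}\supset\Omega$ define the projective map
$$\Phi=(A,B,c)=(\alpha,\beta,z)/\ell .$$
On the convex domain $\Omega^\sharp=\Phi(\Omega)$ we have $A,B>0$, and we put
$$q=\sqrt{AB-|c|^2-1}=\sqrt\rho/\ell>0 .$$

**Lemma 7.** *Let $(v_\sigma)$ be a finite or countable family of nonnegative smooth convex functions on $\Omega^\sharp$. Suppose $\sum_\sigma v_\sigma$ is bounded and $\sup_\sigma\det D^2v_\sigma\gtrsim q^{-n-2}$ on $\Omega^\sharp$. Then $p$ is obstructed.*

*Proof.* The transformation $v\mapsto\tilde v=\ell\cdot(v\circ\Phi)$ takes affine functions to affine functions. By Taylor's formula,
$$D^2\tilde v=\ell\,(D\Phi)^T(D^2v)(D\Phi).$$
Moreover $|\det D\Phi|$ is a positive constant times $\ell^{-n-1}$. So each $\tilde v_\sigma$ is convex, and $\sup_\sigma\det D^2\tilde v_\sigma\gtrsim(\ell q)^{-n-2}=f$.

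Choose $\Lambda$ with $\sup_\sigma\det D^2(\Lambda\tilde v_\sigma)>f$ everywhere, and let $M=\sup\sum v_\sigma$. The convex function $V=\Lambda(\sum\tilde v_\sigma-M\ell)$ satisfies $-\Lambda M\ell\le V\le0$. It suffices to show $w\ge V$.

If not, $w-V$ attains a negative minimum at some $y\in\Omega$, because $w-V\ge w\to0$ at $\partial\Omega$. For each $\sigma$, replace the convex function $V-\Lambda\tilde v_\sigma$ by a supporting affine function at $y$. The minimum remains at $y$, so $D^2w(y)\ge\Lambda D^2\tilde v_\sigma(y)$. This contradicts the choice of $\Lambda$. ∎

We write Hessians as quadratic forms. The function $q$ is concave, being an affine restriction of the Lorentzian norm on the future cone. Thus
$$R:=-qD^2q=dq^2-dA\,dB+|dc|^2\ge0,$$
where $dq^2$ means $(dq)^2$.

Split $c=(c',c'')\in\mathbb R^k\times\mathbb R^{n-2-k}$, and let $E=\{dc''=0\}$. The formula for the determinant of a rank-one perturbation gives
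$$\det\big((R+\theta\,dq^2)|_E\big)=\frac14\Big((1+\theta)\frac{AB-|c'|^2}{q^2}-1\Big).$$
In particular,
$$\det R=\frac1{4q^2},\qquad \det\big((R+dq^2)|_E\big)\ge\frac{AB-|c'|^2}{4q^2}\ge\frac14.\tag{4}$$
For a form $P\ge0$ and $\lambda>0$, expansion in principal minors gives
$$\det(P+\lambda|dc''|^2)\ge\lambda^{n-2-k}\det(P|_E).\tag{5}$$

**Proposition 8.** *If $m=\dim N_p>\frac n2+1$, then $p$ is obstructed.*

*Proof.* Choose $\ell$ in the relative interior of $N_p$ and not a multiple of $\ell_p$. Let $k=n-m$. After rotating the coordinates $z=(z',z'')$, the span of $N_p$ has a basis consisting of $\ell$, $\beta$ and the $m-2$ components of $z''$. For small $\delta$ we have $\ell\pm\delta z''_i\in N_p$. Hence $c''$ is bounded on $\Omega^\sharp$.

The hypothesis says $2(k+2)<n+2$. Fix $\varepsilon>0$ with $(2+\varepsilon)(k+2)\le n+2$. The function
$$v=|c''|^2+(1+q)^{-\varepsilon}$$
is bounded and nonnegative, and
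$$D^2v=2|dc''|^2+\varepsilon(1+\varepsilon)(1+q)^{-2-\varepsilon}dq^2+\varepsilon(1+q)^{-1-\varepsilon}q^{-1}R\ \ge 0 .$$
Where $q\le1$, we have $D^2v\gtrsim R/q$, so $\det D^2v\gtrsim q^{-n-2}$ by (4). Where $q\ge1$, we have
$$D^2v\gtrsim|dc''|^2+q^{-2-\varepsilon}(R+dq^2).$$
There (4) and (5) give $\det D^2v\gtrsim q^{-(2+\varepsilon)(k+2)}\ge q^{-n-2}$. Lemma 7 applies. ∎

## 5. Proof of Theorem A

In this section $n=3$, so $c$ is a scalar. Suppose $\ell$ is as in Section 4 and is positive on $F\setminus\{p\}$. Put $G=\Phi(F\setminus\{p\})$. On $G$ we have $A,B>0$ and $AB=1+c^2$. We consider the condition
$$|c(e)-c(e')|^4\lesssim A(e)B(e')+A(e')B(e)\qquad\text{for all }e,e'\in G.\tag{6}$$

**Lemma 9.** *Assume (6). If $e,e'\in G$ and $r=B(e)/B(e')\le1$, then $A(e')\lesssim\sqrt r\,A(e)$.*

*Proof.* Put $x=A(e')/A(e)$, $K=\sqrt{1+c(e)^2}$ and $K'=\sqrt{1+c(e')^2}$. Then $K'^2=K^2x/r$. If $K'\le2K$, then $x\le4r$ and we are done.

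Otherwise $|c(e)-c(e')|\ge K'-K\ge K'/2$, and (6) gives $K'^4\lesssim K'^2(x^{-1}+r)$. Thus $x/r\le K'^2\lesssim x^{-1}+r$. So $x^2\lesssim r+r^2x$, which implies $x\lesssim\sqrt r$. ∎

**Proposition 10.** *If (6) holds, then $p$ is obstructed.*

*Proof.* For $\sigma\in\mathbb Z$ put
$$X_\sigma=2^\sigma A+2^{-\sigma}B,\qquad \tau_\sigma=\inf_GX_\sigma\ge2 .$$
Choose $g_\sigma\in G$ with $X_\sigma(g_\sigma)\le2\tau_\sigma$, and put
$$c_\sigma=c(g_\sigma),\qquad h_\sigma=\sup_G\frac{|c-c_\sigma|^3}{X_\sigma}.$$
Here $h_\sigma>0$ because $F$ is spanning.

For $e\in G$ write $X=X_\sigma(e)$ and $b=2^{-\sigma}\max(B(e),B(g_\sigma))$, so that $b\le2X$. The quantity $A(e)B(g_\sigma)+A(g_\sigma)B(e)$ is at most $2X\tau_\sigma$, and also at most $3Xb$. By (6),
$$\Big(\frac{|c(e)-c_\sigma|^3}{X}\Big)^2\lesssim\min(\tau_\sigma,b)^{3/2}X^{-1/2}.\tag{7}$$
Since $X\ge\tau_\sigma$, this shows $h_\sigma^2\lesssim\tau_\sigma$.

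Every point of $\Omega$ is a convex combination of points of $F$. Hence $\Omega^\sharp\subset\operatorname{conv}G+[0,\infty)(1,0,0)$. By convexity,
$$X_\sigma\ge\tau_\sigma,\qquad |c-c_\sigma|^3\le h_\sigma X_\sigma\qquad\text{on }\Omega^\sharp.\tag{8}$$
The functions $\mu_\sigma=(h_\sigma^2/X_\sigma)^{1/9}$ are therefore uniformly bounded on $\Omega^\sharp$.

**Step 1: $\sum_\sigma\mu_\sigma$ is bounded on $\Omega^\sharp$.**

Fix $Y\in\Omega^\sharp$, and put $A_0=A(Y)$ and $B_0=B(Y)$. All constants below are independent of $Y$. It suffices to sum over the $\sigma$ with $2^\sigma A_0\ge2^{-\sigma}B_0$. The others are handled by the same argument, with $A$ and $B$ exchanged and $\sigma$ replaced by $-\sigma$. For the indices considered,
$$2^\sigma A_0\le X_\sigma(Y)\le2^{\sigma+1}A_0 .$$

For $0<\eta\le\frac12$, let $I_\eta$ be the set of these indices with $h_\sigma^2\ge\eta X_\sigma(Y)$. We claim that
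$$\#I_\eta\lesssim\log(1/\eta).\tag{9}$$

Let $\sigma\in I_\eta$. From $h_\sigma^2\lesssim\tau_\sigma$ and (8),
$$\eta\,2^\sigma A_0\lesssim\tau_\sigma\lesssim2^\sigma A_0.\tag{10}$$
Choose $e\in G$ with $|c(e)-c_\sigma|^3\ge\frac12h_\sigma X_\sigma(e)$. Then (7) gives
$$X_\sigma(e)\lesssim\tau_\sigma^3h_\sigma^{-4}\lesssim\eta^{-2}2^\sigma A_0,\qquad b\gtrsim h_\sigma^2\ge\eta\,2^\sigma A_0 .$$
Let $e_\sigma$ be whichever of $e$ and $g_\sigma$ has the larger $B$. Then
$$A(e_\sigma)\lesssim\eta^{-2}A_0,\qquad \eta\,4^\sigma A_0\lesssim B(e_\sigma)\lesssim\eta^{-2}4^\sigma A_0.\tag{11}$$

Let $L$ be the least integer with $2^L\ge\Lambda\eta^{-5}$, where $\Lambda$ is a large constant. Suppose $\#I_\eta>2L$. Then $I_\eta$ contains indices $\sigma_1<\sigma_2<\sigma_3$ with consecutive gaps at least $L$. By (11),
$$B(e_{\sigma_1})/B(e_{\sigma_2})\lesssim\eta^{-3}4^{-L}\le\Lambda^{-2}\eta^7 .$$
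For large $\Lambda$, Lemma 9 and (11) give $A(e_{\sigma_2})\lesssim\Lambda^{-1}\eta^{3/2}A_0$. Consequently
$$\tau_{\sigma_3}\le X_{\sigma_3}(e_{\sigma_2})\lesssim2^{\sigma_3}A_0\big(\Lambda^{-1}\eta^{3/2}+\eta^{-2}4^{-L}\big)\lesssim\Lambda^{-1}\eta\,2^{\sigma_3}A_0 .$$
For large $\Lambda$ this contradicts (10). So (9) holds.

Grouping the terms dyadically by the size of $\mu_\sigma(Y)^9$, we obtain $\sum_\sigma\mu_\sigma(Y)\lesssim\sum_{j\ge1}j\,2^{-j/9}<\infty$.

**Step 2: the barriers.**

Fix $\sigma$, and drop it from $X_\sigma,h_\sigma,\mu_\sigma$. Put $\zeta=c-c_\sigma$ and $H=X+\sqrt{Xq}$. Since $q\le\sqrt{AB}\le X/2$, we have $X\le H\le2X$. Define
$$v_\sigma=h^{-4/9}\zeta^2X^{-7/9}+h^{2/9}X^{-1/9}+h^{2/9}H^{-1/9}.$$
The first term equals $\zeta^2/(\mu^2X)$, which is at most $\mu$ by (8). Thus $0\le v_\sigma\le3\mu_\sigma$, and $\sum v_\sigma$ is bounded by Step 1.

The Hessian of the sum of the first two terms is
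$$\frac1{\mu^2X}\Big[2\Big(dc-\frac79\zeta\frac{dX}X\Big)^2+\frac{14}{81}\zeta^2\Big(\frac{dX}X\Big)^2\Big]+\frac{10}{81}\mu\Big(\frac{dX}X\Big)^2 .$$
Since $\zeta^2/(\mu^2X)\le\mu$, this is
$$\gtrsim\frac{dc^2}{\mu^2X}+\mu\Big(\frac{dX}X\Big)^2.\tag{12}$$

For the third term, note that
$$-D^2H=X^{1/2}q^{-3/2}\Big[\frac12R+\frac14\Big(dq-q\frac{dX}X\Big)^2\Big]\ge0 .$$
So its Hessian is at least $\frac19h^{2/9}H^{-10/9}(-D^2H)$, which is
$$\gtrsim\mu X^{-1/2}q^{-3/2}\Big[R+\Big(dq-q\frac{dX}X\Big)^2\Big].\tag{13}$$

Add (12) and (13). Using $dq^2\le2(dq-q\,dX/X)^2+2q^2(dX/X)^2$ and $q\le X$, we get
$$D^2v_\sigma\gtrsim\frac{dc^2}{\mu^2X}+\mu X^{-1/2}q^{-3/2}(R+dq^2),$$
with an absolute constant. In particular $v_\sigma$ is convex. By (4) and (5) with $k=0$,
$$\det D^2v_\sigma\gtrsim\frac1{\mu^2X}\cdot\frac{\mu^2}{Xq^3}\cdot\frac{AB}{q^2}=\frac{AB}{X_\sigma^2}\,q^{-5}.$$
At each point of $\Omega^\sharp$, some $\sigma$ satisfies $1\le4^\sigma A/B<4$. For that $\sigma$ we have $AB/X_\sigma^2\ge4/25$. Lemma 7 now shows that $p$ is obstructed. ∎

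*Proof of Theorem A.* By Proposition 2 and Lemma 4, it remains to show that a weak vertex $p$ of a spanning set is obstructed. If $p$ is isolated, it is a vertex, and Proposition 8 applies. So assume $p$ is not isolated.

Take $\ell$ as in (1) and add $\ell_p$ to it, so that $\ell>0$ on $F\setminus\{p\}$. Apply (1) to two fixed points $b,b'\in F$ with $b-p$ and $b'-p$ linearly independent. This gives $|a-p|^4\lesssim\ell(a)^3$ on $F$. Since $p$ is not isolated, $\ell$ is not a multiple of $\ell_p$. So the chart of Section 4 is available.

We have $\alpha(p)=2$, and $\alpha\beta=z^2+\ell^2>0$ on $F\setminus\{p\}$. Hence $\alpha$ has a positive lower bound on $F$. Moreover
$$z(a)\ell(b)-z(b)\ell(a)=(\nabla z\times\nabla\ell)\cdot\big((a-p)\times(b-p)\big).$$
Dividing (1) by $\ell(a)^4\ell(b)^4$ therefore gives
$$\Big|\frac{z(a)}{\ell(a)}-\frac{z(b)}{\ell(b)}\Big|^4\lesssim\frac{\beta(a)+\beta(b)}{\ell(a)\ell(b)}\lesssim\frac{\alpha(a)\beta(b)+\alpha(b)\beta(a)}{\ell(a)\ell(b)} .$$
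This is (6), and Proposition 10 applies. ∎

**Example 11.** Take $p=e_3$ and $\ell=y_2$. Then $\Phi$ identifies $S\cap\{y_2>0\}$ with the surface $AB=1+c^2$, $A>0$. Let $a_j$, $j\ge1$, be the point with $A=2^{j^2}$ and $c=(-1)^jj$. These points converge to $p$. Let $F$ consist of $p$ and sufficiently small disjoint closed discs centred at the $a_j$.

Condition (6) holds within each disc, because its right side is always at least $2$. It holds between the $i$-th and $j$-th discs, $i<j$, because $j^4\lesssim2^{j^2-i^2}$. So $F$ is not admissible.

However, $F$ has no vertex. Every point of a disc lies on a circle in $F$, and at $p$ the directions $(a_j-p)/|a_j-p|$ accumulate at both $e_1$ and $-e_1$.

## 6. Proofs of Theorems B and C

*Proof of Theorem B.* We use Proposition 2 throughout. Part (1) follows from Proposition 8. Part (3) follows from Lemmas 5 and 6.

**Part (2).** Let $T\subset p^\perp$ be the union of the tangent cones at $p$ of the embedded simplices containing $p$. The $C^{1,1}$ hypothesis gives
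$$\operatorname{dist}(a-p,T)\lesssim|a-p|^2\quad(a\in F),\qquad \operatorname{dist}(p+y,F)\lesssim|y|^2\quad(y\in T).\tag{14}$$
Let $L$ be the largest linear subspace of the polyhedral cone $\operatorname{conv}T$, and let $k=\dim L$.

By the second estimate in (14), the gradient of each $\ell\in N_p$ is nonnegative on $T$, hence orthogonal to $L$. Conversely, the vectors $\xi\in p^\perp$ that are nonnegative on $T$ form a cone of dimension $n-1-k$. For each of them, the first estimate shows that $\xi\cdot(y-p)+M\ell_p(y)$ lies in $N_p$ for large $M$. Since also $\ell_p\in N_p$,
$$\dim N_p=n-k.\tag{15}$$
So the hypothesis $\dim N_p\le\frac n2+1$ means $k\ge\frac n2-1$.

Write the vectors of a basis of $L$, and their negatives, as finite sums of elements of $T$. This shows that, for a fixed $J$, every $y\in L$ has the form $\frac1J\sum_{j=1}^Jy_j$ with $y_j\in T$ and $|y_j|\lesssim|y|$. By (14) and convexity, $\operatorname{dist}(p+y,\overline\Omega)\lesssim|y|^2$. By Lemma 6, $p$ is not obstructed.

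**Part (4).** The spanning sets form an open set. If $F,F'$ are spanning and $d_H(F,F')\le\varepsilon$, then (2) gives
$$|V_F(x)-V_{F'}(x)|\le\varepsilon|x|,\qquad |u_F(x)-u_{F'}(x)|\le\omega(\varepsilon)+\varepsilon|x| .$$
For the second inequality, consider separately whether or not the maximizer defining $u_F(x)$ lies in $\operatorname{conv}F'$.

So for each integer $j$, the spanning sets with $u_F>V_F$ on $\{|x|\le j\}$ form an open set. The intersection of these open sets is the set of admissible $F$. It is dense, since finite unions of closed spherical balls are admissible by part (3).

For each $j$, the closed sets covered by finitely many open balls with $\sum r_i^{1/j}<1/j$ form an open dense set. By Baire's theorem, a generic closed set is both admissible and of Hausdorff dimension zero. It has no isolated point by part (1), so it is a Cantor set. ∎

*Proof of Theorem C.* Let $v=u^*$. This function is lower semicontinuous, bounded below on $\overline\Omega$, and infinite outside $\overline\Omega$. It solves $\det D^2v=f$ in $\Omega$, and it has subgradients only at points of $\Omega=Du(\mathbb R^n)$. We first show:
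$$\lambda\text{ affine and }\lambda\le v\text{ on }F\quad\Longrightarrow\quad v\ge\lambda+w\text{ on }\overline\Omega.\tag{16}$$

Let $F_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $F$ in $S$. Put $\Omega_\varepsilon=\Omega_{F_\varepsilon}$ and $w_\varepsilon=w_{\Omega_\varepsilon}$. A nonzero linear function has only one local maximum on $S$. So a supporting hyperplane of $\operatorname{conv}F_\varepsilon$ contains at most one point of $F$. It follows that $\overline\Omega\setminus F\subset\Omega_\varepsilon$.

Suppose $v-\lambda-(1+\varepsilon)w_\varepsilon$ has a negative minimum on $\overline\Omega$, at a point $y$. Then $y\notin F$, so $y\in\Omega_\varepsilon$. The tangent plane of $w_\varepsilon$ at $y$ provides a subgradient of $v$ at $y$. Hence $y\in\Omega$, and $D^2v(y)\ge(1+\varepsilon)D^2w_\varepsilon(y)$. This is impossible, since $v$ and $w_\varepsilon$ solve the same equation. Letting $\varepsilon\to0$ and using (2) proves (16).

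Now fix $p_0\in F$. Let $m_j$ be the minimum of $v+j\ell_{p_0}$ on $F$, attained at $p_j$. Apply (16) to $\lambda=m-j\ell_{p_0}$ for all real $m\le m_j$. This shows that $m_j$ is finite and that
$$v\ge m_j-j\ell_{p_0}+w\quad\text{on }\overline\Omega,\qquad\text{with equality at }p_j.\tag{17}$$
If $p_j$ were obstructed, (17) would give $v$ a subgradient at $p_j\notin\Omega$. So $p_j$ is not obstructed, and $\dim N_{p_j}\le\frac n2+1$ by Proposition 8.

For every $y\in\Omega$, (17) also gives
$$\ell_{p_0}(p_j)\le\ell_{p_0}(y)+\frac{v(y)-w(y)-\inf v}{j}.$$
Let $j\to\infty$ and then $y\to p_0$. We get $p_j\to p_0$, which proves the density statement.

Finally, let $F$ be a compact spanning $d$-dimensional $C^{1,1}$ submanifold without boundary. By (15), $\dim N_p=n-d$ at every point. So $d\ge\frac n2-1$ is necessary by the density statement, and it is sufficient by Theorem B. ∎

## References

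- [BS] P. Bayard, O. C. Schnürer, *Entire spacelike hypersurfaces of constant Gauß curvature in Minkowski space*, J. reine angew. Math. 627 (2009); arXiv:math/0612659.
- [BaSe] P. Bayard, A. Seppi, *Entire hypersurfaces of constant scalar curvature in Minkowski space*, arXiv:2408.10042.
- [BF] F. Bonsante, F. Fillastre, *The equivariant Minkowski problem in Minkowski space*, Ann. Inst. Fourier 67 (2017), 1035–1113.
- [BSS] F. Bonsante, A. Seppi, P. Smillie, *Entire surfaces of constant curvature in Minkowski 3-space*, Math. Ann. 374 (2019); arXiv:1805.08024.
- [C] L. Caffarelli, *A note on the degeneracy of convex solutions to Monge–Ampère equation*, Comm. Partial Differential Equations 18 (1993).
- [CY] S.-Y. Cheng, S.-T. Yau, *On the regularity of the Monge–Ampère equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$*, Comm. Pure Appl. Math. 30 (1977), 41–68.
- [CT] H. I. Choi, A. Treibergs, *Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space*, J. Differential Geom. 32 (1990), 775–817.
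- [F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.
- [GJS] B. Guan, H.-Y. Jian, R. Schoen, *Entire spacelike hypersurfaces of prescribed Gauss curvature in Minkowski space*, J. reine angew. Math. 595 (2006), 167–188.
- [L] A.-M. Li, *Spacelike hypersurfaces with constant Gauss–Kronecker curvature in the Minkowski space*, Arch. Math. 64 (1995).
- [M] C. Mooney, *Partial regularity for singular solutions to the Monge–Ampère equation*, Comm. Pure Appl. Math. 68 (2015).
- [N] X. Nie, *(In)finiteness of slopes for Monge–Ampère equations at flat boundary pieces*, arXiv:2610.12165.
- [NS] X. Nie, A. Seppi, *Hypersurfaces of constant Gauss–Kronecker curvature with Li-normalization in affine space*, Calc. Var. Partial Differential Equations 62 (2023).
- [WX1] Z. Wang, L. Xiao, *Entire spacelike hypersurfaces with constant $\sigma_k$ curvature in Minkowski space*, arXiv:2007.01495.
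- [WX2] Z. Wang, L. Xiao, *Entire spacelike constant $\sigma_k$ curvature hypersurfaces with prescribed boundary data at infinity*, arXiv:2107.03514.
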